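# Sharp bounds for disparity reductions when the intervention target is confounded

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Jackson and VanderWeele identified how much a disparity would shrink if a target such as test scores were equalized across groups, provided that every confounder of the target is measured. We relax this hypothesis to the marginal sensitivity model, in which an unmeasured confounder may change the odds of any level of the target against any other by a factor of at most Λ. We determine the exact set of disparity reductions compatible with the data for every Λ, every target (discrete, continuous or mixed) and every integrable outcome. The case Λ = 1 is their theorem. The best earlier bounds treat one level of the target at a time. For a continuous target we show that, outside trivial cases, they are never attained, and that they overstate the worst-case bias by a factor whose largest value is exactly two. We also give an optimal closed-form bound, a hardness result for discrete targets, a sharp analysis that limits the confounder's effect on the outcome, and an optimal information inequality for Rosenbaum's sensitivity model.

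**INTRODUCTION**

Choosing among policies to narrow a disparity requires some idea of what each would achieve. Jackson and VanderWeele [1] asked what would become of black-white differences in adult outcomes if test scores were equalized while childhood socioeconomic status (SES) was left alone. Their Proposition 4 answers this non-parametrically, and their Proposition 7 allows for time-dependent confounding. Later work has broadened the interventions and the estimators [2–4]. These results assume that the target has no unmeasured confounder, and [1] poses sensitivity analysis as a problem for future research.

Several answers are available. Park et al. [5] treat linear models, Shen et al. [6] treat weighting estimators for a binary target, and Koh [7] bounds the bias under a smoothness condition. For a binary treatment, sharp bounds in Tan's marginal sensitivity model [8] are known [9,10]. For general treatments, Frauen et al. [11] and Dalal and Tchetgen Tchetgen [12] bound the mean outcome at each level, and Levis et al. [13] average such bounds over a stochastic intervention. We call the result the *level-by-level bound*.

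Averaging loses nothing if confounding is restricted separately for each potential outcome, as in [13]. When the restriction is on one unmeasured confounder, as in [12], that confounder must produce the worst case at all levels at once. With more than two levels it may be unable to do so. (Qi and Xiong [14] study a related failure for binary treatments observed in several environments.)

Here we solve the joint problem. For a continuous target, all constraints linking the levels can be expressed through one scalar summary of the confounder, and the sharp bound is the value of an unconstrained convex problem in the observed data. The main text states the results. The Appendix contains the proofs.

**EXAMPLE AND NOTATION**

As in [1], R indicates the group, C denotes baseline covariates, X is childhood SES, M is the target and Y is the outcome. Unless R appears explicitly, probabilities refer to the subpopulation R = 1, C = c. Let V denote the measured confounders of M. All variables take values in standard Borel spaces, so we may take M to be real.

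Let p(dm|v) be the law of M given V = v, and let π(m,v) = P(M = m | V = v). Levels with π > 0 are *atoms*. We call M *continuous* if there are none. The intervention redraws M at random from a law

$$q(dm|v)=w(m,v)\,p(dm|v).$$

The existence of w is the usual positivity condition. We assume that ȳ(m,v) = E[Y|m,v] is finite and that Z = w(M,V)Y is integrable. Put

$$\mu^{\rm obs}=E[Z],\qquad \varepsilon=Z-E[Z|M,V],\qquad \sigma^2=E[\varepsilon^2]\le\infty .$$

Let μ be the mean outcome under the intervention. The residual disparity is μ − E[Y|R=0,c] and the disparity reduction is E[Y|R=1,c] − μ, so it suffices to study μ.

With q = P(dm|R=0,c) and V = X, Proposition 4 of [1] says that μ = μ^obs in the absence of unmeasured confounding. Their Proposition 7 is the case V = (X,L), where L is a time-dependent confounder. Their Propositions 2 and 5 arise by also conditioning on X = x. Their Propositions 1 and 3 arise by taking X or (X,M) as the target.

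For a hypothetical example, let V be empty. In group R = 1, let M be uniform on [0,1] and let Y equal 3M plus independent standard normal noise. In group R = 0, let M have density 2m. The formula of [1] predicts that equalizing M raises the first group's mean from 1.5 to 2. We will ask whether this gain of 0.5 survives confounding.

**THE STRUCTURE OF UNMEASURED CONFOUNDING**

Let U be an unmeasured variable of any dimension, and fix Λ ≥ 1. We assume:

- **B1.** E[Y(m)|v,u] = E[Y|m,v,u].
- **B2.** P(du|m,v) = ℓ(m,u,v)P(du|v), where 0 < ℓ(m,u,v) ≤ Λℓ(m′,u,v) for all m, m′, u, v.

For binary M, B2 is Tan's model. In general it is the marginal model of [12] with a constant sensitivity function. It also bounds the exposure-confounder risk ratio of Ding and VanderWeele [15] for every pair of levels. By B1,

$$\mu=E\int E[Y|m,V,U]\,q(dm|V)=E[ZW],\qquad W=1/\ell(M,U,V). \tag{1}$$

The *identified set* consists of the values of μ over all laws that satisfy B1 and B2 and reproduce the observed law of (V,M,Y). Let μ⁺ be its supremum. Statements about the infimum follow on replacing Y by −Y.

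Let g* equal Λ on the top fraction 1/(Λ+1) of the distribution of Y given (M,V), with ties broken at random, and 1/Λ elsewhere. The level-by-level bound [12,13] is

$$\mu^+\le\mu^{\rm obs}+D,\qquad D=E\big[\{1-\pi(M,V)\}\,Z\,(g^*-1)\big].$$

**DISPARITY REDUCTIONS UNDER BOUNDED CONFOUNDING**

Write z₊ = max(z,0) and z₋ = max(−z,0). Below, t ranges over bounded measurable functions $t_a(m,v)$ that are continuous in a label a. We abbreviate

$$t_a=t_a(M,V),\qquad \bar t_a=\int t_a(m,V)\,p(dm|V).$$

*Proposition 1: The Exact Range for a Continuous Target*

Define

$$\Psi_\Lambda(Z)=\inf_t\;E\Big[\max_{1\le a\le\Lambda}\Big\{\bar t_a+a\,(Z-t_a)_+-\frac a\Lambda\,(Z-t_a)_-\Big\}\Big]. \tag{2}$$

**Proposition 1.** (a) If M is continuous, the identified set of μ is the closed interval $[-\Psi_\Lambda(-Z),\,\Psi_\Lambda(Z)]$. Equivalently, it is the set of values E[ZW] over random variables A and W, defined jointly with the data, such that

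$$1\le A\le\Lambda,\qquad A/\Lambda\le W\le A,\qquad E[Wg(A)|M,V]=E[g(A)|V]\ \text{ for all bounded } g. \tag{3}$$

(b) For an integer J ≥ 1, let

$$\Psi_{\Lambda,J}(Z)=\inf_{t_1,\dots,t_J}E\Big[\max_{1\le j\le J}\big\{\bar t_j+\Lambda^{j/J}(Z-t_j)_+-\Lambda^{(j-1)/J-1}(Z-t_j)_-\big\}\Big].$$

Then $\Psi_\Lambda\le\Psi_{\Lambda,J}\le\Psi_{\Lambda^{1+1/J}}$, and $\Psi_{\Lambda,J}\to\Psi_\Lambda$ as J → ∞.

At Λ = 1, expression (2) equals E[Z], which recovers the formulae of [1]. For continuous M, the case J = 1 is the level-by-level bound in its quantile regression form [9,10]. Fitting J functions jointly gives a valid bound that costs no more than raising Λ to the power 1 + 1/J. Any choice of the functions gives a valid bound, whether or not it is optimal.

*Proposition 2: The Exact Range for an Arbitrary Target*

Fix 0 ≤ δ ≤ 1. Call an atom *recorded* if its mass exceeds δ. List the recorded atoms as m₁(v), m₂(v), … by decreasing mass, breaking ties by location. Use labels a = (a₀,a₁,…), with one coordinate aᵢ for each integer 1 ≤ i < 1/δ, subject to

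$$1\le a_0\le\Lambda,\qquad a_0/\Lambda\le a_i\le a_0 .$$

Set (α,β) = (aᵢ,aᵢ) when M = mᵢ(V), and (α,β) = (a₀/Λ, a₀) otherwise. Define

$$\Psi^{\delta}(Z)=\inf_t\;E\Big[\max_a\big\{\bar t_a+\beta\,(Z-t_a)_+-\alpha\,(Z-t_a)_-\big\}\Big]. \tag{4}$$

**Proposition 2.** For every target M, the identified set of μ is $[-\Psi^0(-Z),\,\Psi^0(Z)]$. For every δ,

$$0\le\Psi^\delta(Z)-\mu^+\le(\Lambda-1)\,E\big[\pi(M,V)\,1\{\pi(M,V)\le\delta\}\,|\varepsilon|\big].$$

The case δ = 1 is formula (2). That formula is therefore valid for all targets, and nearly exact for finely graded ones such as test score percentiles.

*Proposition 3: The Loss from Bounding One Level at a Time*

**Proposition 3.** For every observed law,

$$D/2\le\mu^+-\mu^{\rm obs}\le D.$$

If M is continuous and D > 0, the second inequality is strict. For every Λ > 1 there is an observed law with D > 0 for which the first is an equality.

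*Proposition 4: Closed Forms and Their Limits*

**Proposition 4.** (a) If σ < ∞, then for every target

$$|\mu-\mu^{\rm obs}|\le\frac{\Lambda-1}{2\sqrt\Lambda}\,\sigma. \tag{5}$$

For every continuous M and every w > 0, there is an outcome law with σ > 0 for which this bound is attained.

(b) Suppose that M is continuous, w = 1, and Y is binary with constant risk r ∈ (0,1) given (M,V). The identified set consists of the probabilities whose odds are within a factor Λ of r/(1−r).

(c) For targets with finitely many levels, computing μ⁺ exactly is NP-hard, even with no covariates, binary Y and Λ = 2.

By (5), a confounder can erase an apparent disparity reduction of size d only if

$$\Lambda\ge\Big(d/\sigma+\sqrt{1+d^2/\sigma^2}\Big)^2. \tag{6}$$

The Cauchy-Schwarz step behind (5) is familiar from omitted variable bounds [16]. The contribution here is the optimal constant under B2.

*Proposition 5: Also Limiting the Confounder's Effect on the Outcome*

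Sensitivity analyses often restrict both associations of the confounder [15,17]. Let y₋ ≤ ȳ ≤ y₊ be given functions of (m,v), and suppose that

$$y_-(m,v)\le E[Y|m,v,u]\le y_+(m,v). \tag{7}$$

For Y ≥ 0, one might take y₋ = ȳ/Δ and y₊ = Δȳ. Let Φ(s) be the integral over [0,s] of the quantile function of Y given (m,v). Let Y° be a variable whose conditional quantile function is the derivative of the convex function

$$\Phi^\circ(s)=\max\{\Phi(s),\ s\,y_-,\ \bar y-(1-s)\,y_+\},\qquad 0\le s\le1 .$$

**Proposition 5.** Under B1, B2 and (7), the identified set of μ is given by Propositions 1 and 2 with Y° in place of Y.

*Proposition 6: An Optimal Inequality for Rosenbaum's Model*

Rosenbaum's model [18], in the form used for general targets in [12], replaces the inequality in B2 by

- **B3.** ℓ > 0 and ℓ(m,u,v)ℓ(m′,u′,v) ≤ Γℓ(m,u′,v)ℓ(m′,u,v) for all m, m′, u, u′, v.

For Γ > 1, put

$$K=\log\frac{\Gamma-1}{\sqrt\Gamma\,\log\Gamma},\qquad \kappa^2=\frac{(\Gamma-1)^2K}{\Gamma\log\Gamma-\Gamma+1}.$$

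**Proposition 6.** Under B1 and B3, E[W log W] ≤ K. Consequently,

$$\mu-\mu^{\rm obs}\le\inf_{\eta>0}\frac{K+\log E[e^{\eta\varepsilon}]}{\eta}
\qquad\text{and}\qquad |\mu-\mu^{\rm obs}|\le\kappa\,\sigma .$$

For every Γ > 1, some law gives equality in the first two inequalities. As Γ ↓ 1, κ ~ (log Γ)/√12, and the constant 1/√12 cannot be lowered.

For comparison, take continuous M, w = 1 and residuals ±σ. The level-by-level expectile bound of [12] is then σ(Γ−1)/(Γ+1), which exceeds κσ by a factor tending to √3 as Γ ↓ 1. For other data either bound may be smaller, and one should use their minimum.

**A RE-ANALYSIS OF THE EXAMPLE**

In the example, w(m) = 2m and σ² = 4/3. Take Λ = 2. Then D = 1.5φ(z), where φ is the standard normal density and z is its 2/3 quantile, so D ≈ 0.545.

| Analysis | Range for the gain in mean outcome |
|---|---|
| No unmeasured confounding [1] | 0.5 |
| Level-by-level bound [12,13] | −0.045 to 1.045 |
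| Closed-form bound (5) | 0.091 to 0.909 |

The earlier bound leaves the sign of the gain undetermined, whereas (5) shows that it is positive. By (6), erasing it requires Λ > 2.31.

For an exact comparison, take r = 1/3 and Λ = 2 in Proposition 4(b). The level-by-level interval is [1/6, 2/3], and the identified set is [1/5, 1/2].

**DISCUSSION**

Under B1 and B2, Propositions 1 and 2 cannot be improved, since every value in the interval is produced by a confounder that reproduces the whole observed distribution. Their proofs do not use the sign of w. They therefore also give the exact range for the difference between two interventions on the same target.

Several questions remain. Under Rosenbaum's model we have optimal inequalities, but not the identified set for each observed law. We have not treated sensitivity parameters that vary with the pair of levels, or the two-stage intervention in Proposition 6 of [1]. Finally, the results concern populations, and confidence limits would also have to account for the estimation of p and w.

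# APPENDIX

## Introduction and Notation

The case Λ = 1 is immediate, so let λ = Λ − 1 > 0.

Any joint law of (V,M,U,Y) extends to potential outcomes satisfying B1: let Y(m) be the conditional quantile function of Y given (m,V,U), evaluated at an independent uniform variable. We therefore call U *admissible* if it is defined jointly with the data and satisfies B2.

Since ℓ is the density of (M,U) given V with respect to the product of its margins, ∫ℓ(m,u,v)p(dm|v) = 1 almost everywhere. Also E[W|M,V] = 1, so

$$\mu-\mu^{\rm obs}=E[\varepsilon(W-1)]. \tag{8}$$

To verify B2, it suffices to write P(du|m,v) = k(m,u,v)Q(du|v) with 0 < k(m,u,v) ≤ Λk(m′,u,v). Then ℓ = k/N, where N(u,v) = ∫k(m,u,v)p(dm|v).

We use three published facts.

- **Compactness [19].** The probability kernels from a probability space to a compact metric space form a convex set. It is compact in a topology for which the expectation of a measurable integrand is continuous whenever the integrand is continuous in the compact variable and has an integrable envelope.
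- **Minimax [20].** For a function on the product of a compact convex set and a convex set, affine in each argument and continuous in the first, max inf = inf max.
- **Measurable Strassen theorem [21].** If two measurable families of integrable laws on the real line are ordered in convex order at every parameter value, they have martingale couplings that are measurable in the parameter.

A *label system* is a compact metric space of labels a, together with measurable functions α ≤ β of (a,m,v) that are continuous in a and lie between two positive constants. A pair (A,W), defined jointly with the data, is *balanced* if

$$\alpha(A,M,V)\le W\le\beta(A,M,V)\quad\text{and}\quad E[Wt_A]=E[\bar t_A]\ \text{ for all } t .$$

Let ν(da|v) be the law of A given V = v. Taking $t_a=g(a)h(m,v)$ and using a monotone class argument shows that the second condition is equivalent to the last condition in (3). It is also equivalent to the statement

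$$\text{under } d\tilde P=W\,dP,\quad (V,M,A)\sim P(dv)\,p(dm|v)\,\nu(da|v). \tag{9}$$

In particular, E[W|A] = 1. Condition (9) is preserved when A is replaced by a measurable function of A. Each label system used in this paper has a balanced pair with A constant and W = 1.

## Proofs

### Duality for balanced pairs

**Lemma 1.** Consider a label system that has a balanced pair, and let Ψ(Z) be the right side of (4) for that system. The values E[ZW] over balanced pairs form the interval [−Ψ(−Z), Ψ(Z)].

*Proof.* Write W = α + τ(β−α) with τ ∈ [0,1]. A pair obeying the first balance condition is described by a kernel from (V,M,Y) to the compact space of values (a,τ). The function

$$\mathcal L=E[W(Z-t_A)+\bar t_A]$$

is affine and continuous in the kernel, and affine in t. Since t ranges over a linear space, the infimum over t equals E[ZW] for a balanced pair and −∞ otherwise.

For fixed t, measurable selection of a pointwise maximizer shows that the maximum over kernels is the expectation in (4). The minimax theorem now gives max E[ZW] = Ψ(Z). Apply this to −Z as well. Intermediate values are attained because the balanced kernels form a convex set. ∎

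### Balanced pairs and confounders

The next lemma is the main step. The two-valued likelihoods in its proof are the staircase mechanisms of local differential privacy [22,23]. The martingale rounding adapts an idea from balanced survey sampling [24].

**Lemma 2.** Use the label system of Proposition 2 with threshold δ.

(i) Every admissible U gives a balanced pair with E[ZW] = μ.

(ii) For every balanced pair there is an admissible U with

$$|\mu-E[ZW]|\le\lambda\,E[\pi\,1\{\pi\le\delta\}\,|\varepsilon|].$$

*Proof of (i).* Let W = 1/ℓ(M,U,V), and let A₀ be the essential supremum of m ↦ 1/ℓ(m,U,V) under p(·|V). Set Aᵢ = 1/ℓ(mᵢ(V),U,V), or Aᵢ = A₀ if there is no ith recorded atom.

By B2, 1/A₀ ≤ ℓ(m,U,V) ≤ Λ/A₀ for p-almost every m. Integrating over m gives 1 ≤ A₀ ≤ Λ. Thus A is a valid label and α ≤ W ≤ β. Weighting by W makes M and U independent given V without changing their conditional margins. Since A is a function of (U,V), (9) follows.

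*Proof of (ii).*

*Step 1: move the weights to the endpoints.* Replace W at random by α or β, with conditional mean equal to the old W. This preserves balance and E[ZW]. Put

$$k_0(m,a,v)=\tilde E[1/W\mid M=m,A=a,V=v].$$

This is the density of the P-law of (V,M,A) with respect to the law in (9). The two laws have the same (V,A) margin and the same (V,M) margin. Hence, almost everywhere,

$$\int k_0\,p(dm|v)=1,\qquad\int k_0\,\nu(da|v)=1. \tag{10}$$

At the ith recorded atom, k₀ = 1/aᵢ. Elsewhere, k₀ = (1+λξ₀)/a₀ for a function ξ₀(m,a,v) with values in [0,1].

*Step 2: round ξ₀ to zero or one.* Fix (a,v), and let p′ be the non-atomic part of p(·|v). Take independent fair signs T₁, T₂, …. For m not an atom, define recursively

$$d_n=\min(\xi_{n-1},\,1-\xi_{n-1}),\qquad \xi_n=\xi_{n-1}+T_n\,\chi_n\,d_n .$$

Here χₙ(m) is +1 to the left of the smallest median of the measure dₙ dp′ and −1 otherwise. If that measure is zero, take χₙ = 1. All these functions are jointly measurable in m, a, v and the signs.

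Because p′ has no atoms, ∫χₙdₙ dp′ = 0. Hence ∫ξₙ dp′ = ∫ξ₀ dp′ for every n and every sequence of signs.

For fixed m, ξₙ(m) is a martingale in [0,1]. At each step it lands in {0,1} with probability at least 1/2, and then stays there. It therefore converges almost surely to ξ(m) = lim sup ξₙ(m), a Bernoulli variable with mean ξ₀(m). By Fubini's theorem and dominated convergence,

$$\int\xi\,dp'=\int\xi_0\,dp'\quad\text{almost surely}. \tag{11}$$

At each unrecorded atom m, let ξ(m) be a Bernoulli variable with mean ξ₀(m), generated from its own independent uniform variable.

*Step 3: build the confounder.* Let u consist of a, the signs and these uniform variables. Let Q(du|v) be the product of ν(da|v) and their laws. Define

$$k(m,u,v)=\begin{cases}1/a_i,&m=m_i(v),\\ \{1+\lambda\xi(m)\}/a_0,&\text{otherwise.}\end{cases}$$

Averaging k over the signs and uniform variables gives k₀, so ∫k dQ = 1 by (10). Give (V,M) its observed law, and draw U from k(M,u,V)Q(du|V). Since 1/a₀ ≤ k ≤ Λ/a₀ for all m, B2 holds.

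The law of (V,M,A,k) under P(dv)p(dm|v)Q(du|v) equals the law of (V,M,A,1/W) under P̃. Indeed, the first three coordinates have the same law by (9). Given them, both last coordinates have mean k₀ and are supported on the same set of at most two points.

Weighting both laws by the last coordinate shows that the constructed (V,M,A,1/k) has the original law of (V,M,A,W). Now draw Y from its original conditional law given (V,M,A,W), with 1/k in place of W. This reproduces the observed law, so U is admissible, and E[Z/k] = E[ZW].

*Step 4: evaluate μ.* By (10) and (11), almost surely

$$N-1=\frac{\lambda}{a_0}\sum_{m'\text{ unrecorded atom}}\pi(m',v)\,\{\xi(m')-\xi_0(m')\}. \tag{12}$$

By (1), μ = E[ZN/k]. Both N/k and 1/k have conditional mean one given (M,V). Writing $\bar\varepsilon(m,u,v)=E[\varepsilon|m,u,v]$, we obtain

$$\mu-E[ZW]=E\iint\bar\varepsilon(m,u,V)\,\{N(u,V)-1\}\,Q(du|V)\,p(dm|V).$$

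The function $\bar\varepsilon(m,u,v)$ depends on u only through a and ξ(m). Under Q and given a, each term of (12) with m′ ≠ m has mean zero and is independent of ξ(m). Only the term m′ = m can contribute, and it is present only if m is an unrecorded atom.

Since |ξ−ξ₀| ≤ 1 and 1/a₀ ≤ k, that contribution to the inner integral has absolute value at most

$$\lambda\,\pi(m,v)\int|\bar\varepsilon|\,k\,dQ\le\lambda\,\pi(m,v)\,E\big[|\varepsilon|\,\big|\,m,v\big].$$

Integrating over (m,v) proves (ii). ∎

### The identified set

**Proof of Proposition 2.** The error term in Lemma 2 vanishes when δ = 0. Admissible confounders and balanced pairs then give the same set of values, which Lemma 1 identifies. For general δ, part (i) gives μ⁺ ≤ Ψ^δ(Z). Part (ii), applied to a maximizing pair, gives the other inequality. ∎

**Proof of Proposition 1.** (a) Take δ = 1. Balance is then (3), and the error term in Lemma 2 vanishes because π = 0. Lemma 1 completes the proof.

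(b) By Lemma 1, $\Psi_{\Lambda,J}(Z)$ is the maximum of E[ZW] over balanced pairs with labels j ∈ {1,…,J} and

$$\Lambda^{(j-1)/J-1}\le W\le\Lambda^{j/J}.$$

A pair satisfying (3) gives such a pair when A is replaced by the least j ≥ 1 with $A\le\Lambda^{j/J}$. Conversely, such a pair satisfies (3) with parameter $\Lambda^{1+1/J}$ when we set $A=\Lambda^{j/J}$. This proves both inequalities.

For convergence, fix t in (2) and use its values at $a=\Lambda^{j/J}$ as $t_1,\dots,t_J$. The resulting objective exceeds that of (2) by at most

$$(1-\Lambda^{-1/J})\,(E|Z|+\sup|t|).$$

Let J → ∞, and then take the infimum over t. ∎

### Comparison with earlier bounds and closed forms

**Proof of Proposition 3.** *Upper bound.* For an admissible U,

$$W=\int\frac{\ell(m',U,V)}{\ell(M,U,V)}\,p(dm'|V)=\pi+(1-\pi)g,$$

where 1/Λ ≤ g ≤ Λ and E[g|M,V] = 1. (Take g = 1 where π = 1.) Let y*(M,V) be the conditional quantile of Y at level Λ/(Λ+1). Since E[g*|M,V] = 1,

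$$D-(\mu-\mu^{\rm obs})=E[(1-\pi)\,w\,(Y-y^*)(g^*-g)]\ge0, \tag{13}$$

because the integrand is nonnegative.

*Strictness.* Let M be continuous. Choose U attaining μ⁺, and take its pair (A,W) satisfying (3). On {A = Λ} we have W ≥ 1, and on {A = 1} we have W ≤ 1. As E[W|A] = 1, it follows that W = 1 on both events. Therefore 1/Λ < W < Λ almost surely.

Here g = W, so the integrand in (13) is positive wherever w(Y−y*) ≠ 0. That event has positive probability when D > 0.

*Lower bound.* Given V, divide the levels of M into blocks: the individual atoms, and two halves of the non-atomic part having equal mass. Independently of the data and of g*, give each atom an independent fair sign. Use one more fair coin to give the two halves opposite signs. Write s(m) for the sign of the block containing m.

Let U consist of all these coins and a sign I, where I = s(M) if g* = 1/Λ and I = −s(M) otherwise. Given M, V and the coins, I = s(M) with probability Λ/(Λ+1). Thus U is admissible.

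The likelihood of U at level m′, relative to its likelihood at M, is 1 if s(m′) = s(M) and g* otherwise. Hence

$$W=1+\rho\,(g^*-1),\qquad \rho=p\big(\{m':s(m')\ne s(M)\}\,\big|\,V\big). \tag{14}$$

Averaging ρ over the coins gives (1−π)/2, so μ − μ^obs = D/2.

*Equality.* In Proposition 4(b), proved next, take r = 1/(Λ+1). Then D = λ/(Λ+1), and μ⁺ − μ^obs = 1/2 − r = D/2. ∎

**Proof of Proposition 4.** (a) For any target, Lemma 2(i) with δ = 1 gives a pair satisfying (3). Taking conditional expectations in (A−W)(W−A/Λ) ≥ 0 yields

$$E[(W-1)^2|A]\le(A-1)(1-A/\Lambda)\le\lambda^2/(4\Lambda).$$

Now apply the Cauchy-Schwarz inequality to (8).

For attainment, set A = (Λ+1)/2. Independently of (M,V), let W equal A with probability 1/(Λ+1), and A/Λ otherwise. Then (3) holds and Var W = λ²/(4Λ). Choosing Y = (W−1)/w makes ε = W − 1, so the Cauchy-Schwarz step is an equality. Proposition 1 supplies the confounder.

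(b) The following upper bound holds for any target. Put f(m) = E[Y|m,V,U], and

$$\theta=\int f\,dp,\qquad x=\int f\ell\,dp,$$

so that E[θ] = μ and E[x] = r. With A₀ as in Lemma 2(i),

$$x\ge\theta/A_0,\qquad 1-x\le\Lambda(1-\theta)/A_0. \tag{15}$$

Hence θ ≤ G(x), where G(x) = Λx/(1+λx). The function G is strictly concave, so μ ≤ G(r).

For continuous M, this value is attained in (3) by A = Λ/(1+λr), with W = A when Y = 1 and W = A/Λ when Y = 0. Applying the same argument to 1−Y gives the lower endpoint.

(c) It is NP-hard to decide whether given positive integers can be divided into two sets with equal sums [25]. Let the levels of M have probabilities proportional to these integers. Take w = 1, Λ = 2, and binary Y with constant risk 1/3. By the argument in (b), μ⁺ ≤ 1/2.

If an equal division exists, use it to define the signs in (14). Then ρ = 1/2 and μ = 1/2.

Conversely, suppose μ⁺ = 1/2. This value is attained, by Proposition 2. Strict concavity forces x = 1/3 and θ = 1/2 almost surely. Then (15) forces A₀ = 3/2, with equality in both parts. Thus ℓ = 1/A₀ wherever f > 0, and ℓ = 2/A₀ wherever f < 1. It follows that f takes only the values 0 and 1, and the levels with f = 1 have mass θ = 1/2. This is an equal division. ∎

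### Restrictions on the outcome

**Proof of Proposition 5.** Work conditionally on (M,V). Of two laws with the same mean, the first is smaller in convex order exactly when its integrated quantile function is everywhere at least as large.

We have Φ°(0) = 0, Φ°(1) = ȳ and Φ° ≥ Φ, so Y° is below Y in convex order. The two linear terms in Φ° force its slopes to lie in [y₋,y₊], so y₋ ≤ Y° ≤ y₊.

Suppose U is admissible for Y and satisfies (7). The integrated quantile function of F = E[Y|M,V,U] dominates each of the three terms defining Φ°. Thus F is below Y° in convex order. By the measurable Strassen theorem, we can draw Y° from (M,V,F) so that E[Y°|M,V,U] = F. Then U is admissible for Y° and gives the same μ.

Conversely, suppose U is admissible for Y°. Draw Y from (M,V,Y°) by a martingale coupling. Then E[Y|M,V,U] = E[Y°|M,V,U], which satisfies (7) and gives the same μ. ∎

### Rosenbaum's model

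**Proof of Proposition 6.** Put γ = log Γ and condition on V. Write Ẽ for expectation when M and U are independent with their actual margins. Integrating B3 and its reverse over (m′,u′) gives 1/Γ ≤ ℓ ≤ Γ almost everywhere. Thus h = log ℓ is essentially bounded, (1) and (8) hold, and E[W log W] = −Ẽ[h].

Let e(m,m′) be the average of the essential supremum and essential infimum of u ↦ h(m,u) − h(m′,u). By B3,

$$y_u(m,m')=\{h(m,u)-h(m',u)-e(m,m')\}/\gamma$$

lies in [−1/2,1/2] almost everywhere. It is antisymmetric in (m,m′). Define x(m,u) = ∫y_u(m,m′)p(dm′). Then ∫x dp = 0, and

$$\gamma\,x(m,u)=h(m,u)-h_1(m)-h_2(u)$$

for essentially bounded functions h₁ and h₂.

We now use the argument behind Landau's inequalities for tournament scores [26]. For almost every u and any set B of mass s, antisymmetry gives

$$\int_Bx\,dp=\iint_{B\times B^c}y_u\,dp\,dp\le s(1-s)/2 .$$

Taking B = {x > z} shows that, for every real z,

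$$\int(x-z)_+\,dp\le\max_{0\le s\le1}\{s(1-s)/2-zs\}=\int_{-1/2}^{1/2}(\zeta-z)_+\,d\zeta .$$

So x(·,u) is below the uniform law on [−1/2,1/2] in convex order. In particular,

$$\int e^{\gamma x}\,dp\le\frac{\sinh(\gamma/2)}{\gamma/2}=e^K.$$

Jensen's inequality, the equality of the margins, and Ẽ[x] = 0 now give

$$e^K\ge\tilde E[e^{\gamma x}]=E\big[e^{-h_1(M)-h_2(U)}\big]\ge e^{-\tilde E[h_1+h_2]}=e^{-\tilde E[h]} .$$

Taking logarithms and averaging over V proves E[W log W] ≤ K.

The second inequality follows from (8) and the Gibbs variational inequality

$$\eta E[W\varepsilon]\le E[W\log W]+\log E[e^{\eta\varepsilon}].$$

For the third, note that

$$\frac{z\log z-z+1}{(z-1)^2}=\int_0^1\frac{1-s}{1+s(z-1)}\,ds$$

decreases in z. Since W ≤ Γ and E[W] = 1, this gives E[(W−1)²] ≤ κ². Apply the Cauchy-Schwarz inequality to (8). As γ ↓ 0, K ~ γ²/24, and so κ² ~ γ²/12.

For optimality, let V be empty and w = 1. Give (M,U) the following density on [0,1)², which has uniform margins:

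$$\ell(m,u)=\frac{\gamma}{\Gamma-1}\,\Gamma^{\,u-m+1\{u<m\}} .$$

For fixed u and u′, the function m ↦ 1{u<m} − 1{u′<m} has oscillation at most one, so B3 holds. The exponent is u − m modulo one, so W is independent of M. Direct integration gives

$$E[W\log W]=K,\qquad E[W^2]=e^{2K}.$$

With Y = log W, both the bias and the exponential bound at η = 1 equal K − E[log W]. With Y = W, the ratio of the bias to σ is $(e^{2K}-1)^{1/2}$, which is asymptotic to γ/√12. ∎
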